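\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\m{\mathbb{M}}
\def\r{\mathbb{R}}
\def\h{\mathbb{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{no}{Remark}

\begin{document}

\begin{center}
\rule{13.5cm}{1.5pt}\vspace{.6cm}

{\Large\bf Existence and non existence of entire graphs\\[3mm] with constant mean curvature in M$^n\times$R.}\\[5mm]

\rule{13.5cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
G\'alvez and Lozano asked whether a Hadamard manifold $\m^n$ with curvature between $-c^2$ and $-1$ carries entire graphs of every constant mean curvature $H\in(0,(n-1)/n]$. We show that existence can fail, for every $n\geq3$ and every $H>0$, if the upper curvature bound is imposed only on radial planes, which is all that their entire barriers require. We also find a complete metric on $\r^n$ with Cheeger constant $n-1$ over which every entire graph of constant mean curvature is minimal. Under the original hypotheses we prove existence, in all dimensions, if $H$ is small in terms of $c$, or if $H<(n-1)/n$ and $c$ is close enough to $1$.
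\end{abstract}

\section{Introduction.}

The purpose of this paper is to study for which constants $H$ a complete manifold $\m^n$ carries an entire graph of mean curvature $H$ in $\m^n\times\r$, that is, a solution on all of $\m^n$ of
\begin{equation}\label{cmc}
{\cal M}[u]:=\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=nH.
\end{equation}
Integration over compact domains shows that $n|H|$ cannot exceed the Cheeger constant of $\m^n$ (Heinz \cite{He}, Salavessa \cite{Sa}). In $\h^n$ this constant is $n-1$, and the rotational graphs show that the condition is sufficient \cite{Sa,BE}; see \cite{FR} for non symmetric graphs over $\h^2$. Del Prete, Lee and Manzano \cite{DLM} investigated whether the Cheeger constant marks the threshold for existence, and settled this for rotationally symmetric warped products over a surface.

G\'alvez and Lozano \cite{GL} transplanted the rotational graphs to other manifolds. If $\m^n$ has a pole and its radial curvatures are at most $-1$, their method gives an entire subsolution of (\ref{cmc}) for each $H\in(0,(n-1)/n]$. They asked \cite[Remark 3]{GL} whether solutions exist when $\m^n$ is a Hadamard manifold with sectional curvature between $-c^2$ and $-1$. The subsolutions tend to $+\infty$, so they do not lie below the obvious supersolutions, which are the constants, and Perron's method does not apply.

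Our main result is a new obstruction, which neither these barriers nor the Cheeger constant detect. Two thin tubes run side by side and expand at different rates, so that a solution must climb faster along the first one. A narrow passage between them keeps the solution from being much higher on the first tube than on the second. The pair of tubes then splits into many similar pairs, and along some branch the difference of heights keeps growing, which is impossible. The use of two interlaced regions with different speeds recalls the counterexample of Caffarelli and Monneau \cite{CM} in the homogenization of geometric motions.

The metric is built in Section \ref{s2}, and Section \ref{s3} compares an arbitrary solution with radial functions inside a tube. In Section \ref{s4} we prove that, given $n\geq3$ and $H_0>0$, there is a complete metric on $\r^n$ with a pole, bounded sectional curvature and radial curvatures at most $-1$, for which (\ref{cmc}) has no entire solution with $|H|\geq H_0$ (Theorem \ref{t1}). If the curvature is allowed to be unbounded, a single metric excludes every $H\neq0$ (Theorem \ref{t2}). These manifolds have the Cheeger constant of $\h^n$. Hence, no converse of the inequality of Heinz and Salavessa holds for $n\geq3$, even with a smaller constant.

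Section \ref{s5} deals with pinched Hadamard manifolds. We solve the Poisson equation with bounded gradient for every bounded right hand side (Theorem \ref{t3}); compare \cite{MS,MSW}, where the right hand side decays. It follows that approximate solutions of (\ref{cmc}) can be corrected to exact ones (Theorem \ref{t4}). This answers the question of \cite{GL} affirmatively for any $c$ when $H$ is small, and for any $H<(n-1)/n$ when $c$ is close to $1$ (Corollary \ref{c1}). No symmetry and no asymptotic behaviour of the metric are assumed. We do not settle the remaining cases of the original question, since the examples of Section \ref{s4} have some non radial planes of positive curvature.

\section{The construction of the metric.}\label{s2}

Fix $n\geq 3$ and $\theta_0\in(0,1]$, and put $m=n-1$. The metric depends on a large number $L$, which will be fixed in Section \ref{s3} in terms of $m$ and $\theta_0$, and on a small number $q>0$ with $1/q$ an integer, which is chosen last. We write
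$$
\lambda=q^4,\qquad \varepsilon=q^6,\qquad \mu=q^{-5/m},\qquad t_*=\lambda^{1-1/m}\log(1/q).
$$
In Sections \ref{s2} to \ref{s4}, constants $C_0$ depend only on $m$ and $\theta_0$. Constants $C$, and those in $O(\cdot)$ and $\asymp$, may also depend on $L$ but not on $q$. The symbol $o(\cdot)$ refers to $q\to0$ with $m,\theta_0,L$ fixed, and is uniform in everything else.

Let $Q_0=[-1,1]^m$, with points $y=(y_1,y')$, and let $W=[-1+\varepsilon,1-\varepsilon]^{m-1}$. The {\it wall} $\{y_1=0\}$ divides $Q_0$ into the halves $\Omega_1=\{y_1\leq0\}$ and $\Omega_2=\{y_1\geq0\}$. Their {\it cores}, and the slab between them, are
$$
\Omega_1^\circ=[-1+\varepsilon,-\varepsilon]\times W,\qquad \Omega_2^\circ=[\varepsilon,1-\varepsilon]\times W,\qquad S=[-\varepsilon,\varepsilon]\times W.
$$
The {\it children} of $Q_0$ are the $N=(\lambda^{-1}-2)^{m-1}$ cubes of side $2\lambda$ which tile $[-\lambda,\lambda]\times[-1+2\lambda,1-2\lambda]^{m-1}$. These notions pass to other cubes by translation and dilation.

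Take smooth functions $\chi_0,\chi_1,\chi_2:\r^m\to[0,1]$, supported in the interiors of $Q_0,\Omega_1,\Omega_2$ and equal to $1$ on $[-1+\varepsilon,1-\varepsilon]^m,\Omega_1^\circ,\Omega_2^\circ$, respectively. Let $\chi_k^i$ be the copy of $\chi_k$ on the $i$-th child.

Let $\sigma$ be the convolution of $\max\{\sinh t,0\}$ with a smooth probability density supported in $(0,\varepsilon)$, and put $\sigma_k(t)=\sigma(kt)/k$ for $k=1,2$. These functions vanish for $t\leq0$, are non decreasing, and satisfy $\sigma_k''\geq\sigma_k$. Our building block is
$$
\Psi(t,y)=q^2\sum_{k=1}^2\sigma_k(t)\Big(\chi_k(y)+\mu\sum_{i=1}^N\chi_k^i(y)\Big)+p(t)\chi_0(y),\qquad p(t)=\beta\,\sigma(t-L/2).
$$
The last term opens the passage between the two halves. To choose $\beta$, set
$$
J_k(t)=2^{m-1}q^{2m-1}\Big(\frac{\sinh kt}{k}\Big)^m,\qquad
\kappa(t)=\big(2\beta\max\{\sinh(t-L/2),0\}\big)^{m-1},
$$
and $b(t)=J_1(t)^{-1}\int_0^t\kappa$. We take $\beta>0$ so that $\max b=1$. Then $b$ does not depend on $q$, and $\beta^{m-1}\asymp q^{2m-1}$, so $\beta=O(q^2)$. For $s\geq0$, the function $b(L/2+s)$ is comparable to $e^{-ms}\int_0^s\sinh^{m-1}$, with constants independent of $L$. Hence
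\begin{equation}\label{b}
b(t)=0\quad\text{for }t\leq L/2,\qquad b(t)\leq C_0\,e^{L/2-t}\quad\text{for }t\geq L/2.
\end{equation}
In particular, for large $L$ we have $b(t_b)=1$ at some $t_b\in(L/2,L-1)$.

Now choose a cube of side $2\lambda^2$ centered in the unit ball of $\r^m$. We call it the {\it root}, and denote by ${\cal T}$ the family formed by the root and all its descendants. On $\r^n$ use polar coordinates $(r,y)$, where $y\in\r^m$ is a stereographic coordinate on the sphere, and consider the metric
\begin{equation}\label{metric}
dr^2+\varphi^2|dy|^2,\qquad \varphi=\frac{2\sinh r}{1+|y|^2}+\sum_{Q\in{\cal T}}\lambda^{-j}\,\Psi\big(r-jL,\lambda^{-j}(y-y_Q)\big),
\end{equation}
where $Q$ has center $y_Q$ and side $2\lambda^j$. The sum is locally finite, and the first term alone gives $\h^n$. We call this manifold $\m$.

The {\it coordinates of} $Q$ are $t=r-jL$ and $\lambda^{-j}(y-y_Q)$. In them the metric keeps its form, with $\varphi$ replaced by $\lambda^j\varphi$, and we continue to write $y$ and $\varphi$. The $l$-th ancestor of $Q$ contributes to $\varphi$ a term $\lambda^l\Psi(t+lL,y^{(l)}+\lambda^ly)$. We assume $\lambda e^{2L}<1/2$.

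\begin{lem}\label{l1}
The manifold $\m$ is complete and has a pole at the origin. Its radial curvatures are at most $-1$, its sectional curvature is bounded, and its Cheeger constant is $n-1$.
\end{lem}
\begin{proof}
The function $r$ is the distance to the origin. Every radial plane has curvature $-\varphi_{rr}/\varphi$, and each summand of $\varphi$ satisfies $\varphi_{rr}\geq\varphi$. In particular $\Delta r\geq n-1$, so the Cheeger constant is at least $n-1$. Equality holds because $\m$ contains arbitrarily large balls of $\h^n$.

The curvature tensor is controlled by the quantities
$$
\varphi_r/\varphi,\quad \varphi_{rr}/\varphi,\quad |D_y\varphi|/\varphi^2,\quad |D_y\varphi_r|/\varphi^2,\quad |D^2_y\varphi|/\varphi^3,
$$
which are invariant under dilations of $y$. In this paragraph constants may depend on $q$. Given a point near which the metric has been modified, use the coordinates of the smallest cube which contains $y$ and has $t\geq0$. Then $\varphi\geq e^t/C$, because of the term $p\chi_0$ of the parent, or of the hyperbolic term if the cube is the root. Summing a geometric series over the ancestors, the derivatives of $\varphi$ of order at most two are bounded by $Ce^{2t}$. This bounds the last three quantities. The first two are bounded because $\Psi_t+\Psi_{tt}\leq C(\Psi+1)$ for all $t$, and $\Psi_t+\Psi_{tt}\leq C\Psi$ for $t\geq L$.
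\end{proof}

From now on we work in the coordinates of a cube $Q\in{\cal T}$ other than the root. Its descendants do not contribute to $\varphi$ for $t\leq L$. Since $\lambda\mu\leq1$ and $\lambda q^2=q^6$, on $[0,L]\times Q_0$ we have
\begin{equation}\label{phi}
\varphi=\Psi+\lambda\mu q^2\sum_{k=1}^2\sigma_k(t+L)\chi_k+O(q^6).
\end{equation}
Fix $k$ and write $\Omega=\Omega_k$, $J=J_k$ and $A=J(L)/N$. We regard $[0,L]\times\Omega$ as a tube whose sections $\{t\}\times\Omega$ have area element $dA_t=\varphi^m dy$.

\begin{lem}\label{l2}
For $t\in[t_*,L]$ the following hold.
\begin{enumerate}
\item[(a)] $\varphi=(1+o(1))\mu q^2\sinh(kt)/k$ on the cores of the children contained in $\Omega$, and the rest of the section has area $o(J)$. The whole section has area $(1+o(1))J$.
\item[(b)] $\varphi^m\leq CJ$ where $|y_1|>\lambda$, and $\varphi^m\leq CJ/\lambda$ on all of $\Omega$. The area of $\{t\}\times(\Omega\setminus\Omega^\circ)$ is $O(q^2J)$. On $\Omega^\circ$ we have $\varphi\geq q^2t/C$ and $0\leq\varphi_t\leq C\varphi/t$.
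\item[(c)] $\varphi\geq p(t)$ on $S$. Up to a measure of mass $O(qJ/t)$, the induced measure of $\{t\}\times\partial\Omega$ is $p^{m-1}dy'$ on $\{0\}\times W$, whose mass is $\kappa+O(qJ)$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(d)] $\{0\}\times\Omega$ has area $(1+o(1))A$, and $J(t_*)\asymp A\log^m(1/q)$. The volume and the lateral area of $[0,2t_*]\times\Omega$ are $o(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Our parameters satisfy $\lambda\mu^m=1/q$, $\lambda=o(t_*)$, $\lambda^{1-1/m}\leq q^2$ and
$$
(\lambda\mu q^2)^m=\lambda^{m-1}q^{2m-1}\asymp A\asymp J(t_*)/\log^m(1/q).
$$
So on the cores of the children the term $\mu q^2\sigma_k$ dominates in (\ref{phi}), and these cores have Lebesgue measure $(1+o(1))2^{m-1}\lambda$. Everywhere $\varphi\leq C\mu q^2t$, and outside the children $\varphi^m\leq C(q^2t)^m+CA=o(J)$. This gives (a) and the upper bounds for $\varphi^m$ in (b). The set $\Omega\setminus\Omega^\circ$ has Lebesgue measure $O(\varepsilon)$, and $\varepsilon/\lambda=q^2$. The last assertion of (b) is checked term by term, using $t\geq t_*\geq 2\varepsilon$ and $p'\leq Cq^2$.

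On $\partial\Omega$ we have $\varphi=p\chi_0+O(q^6)$. For $0\leq t\leq L/2$ the mass of $\{t\}\times\partial\Omega$ is therefore $O(q^{6(m-1)})=O(A/q)$, and $A\leq Cq^2J/t$ if $t\geq t_*$. For $t\geq L/2$ the errors in (c) are $O(\varepsilon J+q^{2m+2})$. This proves (c).

Finally, the first assertion of (d) follows from (\ref{phi}). The volume and the lateral area in (d) are $O(t_*J(t_*))$ and $O(t_*A/q)$, and $t_*\leq q^2\log(1/q)$.
\end{proof}

\section{Comparison results.}\label{s3}

Let $u$ be a solution of (\ref{cmc}) on $\m$ with $nH=m\theta$ and $\theta\in[\theta_0,1]$. The field $X=\nabla u/\sqrt{1+|\nabla u|^2}$ satisfies $|X|<1$ and $\dv X=m\theta$. In the coordinates of $Q$, define
$$
F_k(t)=\int_{\Omega_k}\langle X,\partial_t\rangle\,dA_t,\qquad a_k=\frac{F_k}{J_k},\qquad \theta_k(t)=\frac{m\theta}{J_k(t)}\int_0^tJ_k .
$$
One has $0\leq\theta_k\leq\theta/k$ and $\theta_1\geq\theta(1-C_0e^{-t})$. Since $J_2=J_1\cosh^mt$, the divergence theorem and Lemma \ref{l2} give, on $[t_*,L]$,
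\begin{equation}\label{flux}
|a_1-\theta_1|\leq b+o(1),\qquad |a_2-\theta_2|\leq \frac{b}{\cosh^m t}+o(1).
\end{equation}

We will compare $u$ with the radial functions
$$
U_k(t)=\int_0^t\frac{\alpha_k}{\sqrt{1-\alpha_k^2}},\qquad \alpha_1=\theta_1-b-\frac\theta8,\qquad \alpha_2=\frac{2\theta}3 .
$$
For large $L$ we have $-1+\theta_0/2\leq\alpha_k\leq7/8$, and $|U_k|\leq4$ on $[0,2]$. By (\ref{b}), $\int_0^L|\alpha_1-7\theta/8|\leq C_0$, so $U_1(L)-U_2(L)\geq 5\theta_0L/24-C_0$. Thus we can fix $L>6$, depending only on $m$ and $\theta_0$, so that
\begin{equation}\label{gain}
U_1(L)-U_2(L)\geq19
\end{equation}
and so that, for all small $q$, (\ref{flux}) implies
\begin{equation}\label{margin}
a_1-\alpha_1\geq\frac{\theta}{10},\quad \alpha_2-a_2\geq\frac{\theta}{10}\quad\text{on }[t_*,L],\qquad a_1(L)-a_2(L)\geq\frac{2\theta}5 .
\end{equation}

No gradient bound for $u$ is available, so we use bounded test functions, as in the comparison principle of Concus and Finn \cite{CF}. Let $\psi(s)=\min\{\max\{s,0\},1\}$. Given $k$ and $c\in\r$, put
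$$
\zeta=\psi(u-U_k-c),\qquad E(t)=q^2+\int_{\Omega^\circ}|D_y\zeta(t,y)|\,dy,
$$
and let $z(t)$ be the mean of $\zeta(t,\cdot)$ over $\Omega^\circ$ for Lebesgue measure. All our estimates are uniform in $u$, $Q$, $\theta$ and $c$. From $\langle X,\nabla u\rangle\geq|\nabla u|-1$ we get
\begin{equation}\label{coer}
\langle X,\nabla\zeta\rangle\geq|\nabla\zeta|-C.
\end{equation}
The next lemma says that $\zeta$ is almost constant on most sections.

\begin{lem}\label{l3}
For $t\in[t_*,L]$, and every slice $\Sigma=\Omega^\circ\cap\{y_1=const.\}$,
\begin{equation}\label{poinc}
\int_\Sigma|\zeta-z|\,dy'\leq CE,\qquad \int_\Omega|\zeta-z|\,dA_t\leq CJE.
\end{equation}
Moreover, $\int_t^{\min\{2t,L\}}E\leq Cqt$. In particular, $\int_{t_*}^LE\,dt/t=O(q\log(1/q))$.
\end{lem}
\begin{proof}
The first inequality follows from the Poincar\'e and trace inequalities in the box $\Omega^\circ$. The second one follows from the first and Lemma \ref{l2}(b).

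Apply the divergence theorem to $\zeta X$ on $[t,\min\{2t,L\}]\times\Omega$. The volume and the boundary area of this region are at most $CJ(t)$. So, by (\ref{coer}), the integral of $|\nabla\zeta|$ over it is at most $CJ(t)$. On the core,
$$
|\nabla\zeta|\,dA_t\geq\varphi^{m-1}|D_y\zeta|\,dy\geq C^{-1}(q^2t)^{m-1}|D_y\zeta|\,dy,
$$
and $J(t)/(q^2t)^{m-1}\leq Cqt$. The last assertion follows by adding over $O(\log(1/q))$ dyadic intervals.
\end{proof}

We now show that, in measure, $u$ grows at least as fast as $U_1$ in the first tube and at most as fast as $U_2$ in the second.

\begin{lem}\label{l4}
There is a function $Z$ on $[t_*,L]$ with $|Z-z|\leq CE$ such that, for $t<t'$,
$$
Z(t')\geq Z(t)-o(1)\quad\text{if }k=1,\qquad Z(t')\leq Z(t)+o(1)\quad\text{if }k=2.
$$
\end{lem}
\begin{proof}
Let $Y=\alpha_k(t)\partial_t$ over $\Omega^\circ$ and $Y=0$ over $\Omega\setminus\Omega^\circ$. Define
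$$
\Phi(t)=\int_\Omega\langle X-Y,\partial_t\rangle\,dA_t,\qquad \Phi_\zeta(t)=\int_\Omega\zeta\,\langle X-Y,\partial_t\rangle\,dA_t,\qquad Z=\frac{\Phi_\zeta}{\Phi}.
$$
We have $\Phi=(a_k-\alpha_k+o(1))J$. By (\ref{margin}), $\Phi\geq J/C$ if $k=1$ and $\Phi\leq-J/C$ if $k=2$. Then $|Z-z|\leq CE$ follows from (\ref{poinc}).

The field $Y$ is tangent to the hypersurface across which it jumps, and $|\dv Y|\leq C/t$ by Lemma \ref{l2}(b). If $\nu$ is the outer lateral normal, the divergence theorem gives, for almost every $t$,
$$
\Phi_\zeta'=\int_\Omega\big(\langle X-Y,\nabla\zeta\rangle+\zeta\,(m\theta-\dv Y)\big)\,dA_t-\int_{\partial\Omega}\zeta\,\langle X,\nu\rangle .
$$
The same formula with $\zeta=1$ gives $\Phi'$. Hence $|\Phi'|\leq CJ/t$ and, by (\ref{poinc}),
\begin{equation}\label{dif}
\Phi_\zeta'-z\Phi'\geq\int_\Omega\langle X-Y,\nabla\zeta\rangle\,dA_t-\int_{\partial\Omega}|\zeta-z|-\frac{CJE}{t}.
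\end{equation}

On the core $Y=\nabla U_k/\sqrt{1+|\nabla U_k|^2}$, so $\langle X-Y,\nabla\zeta\rangle\geq0$ there, by the monotonicity of $v\mapsto v/\sqrt{1+|v|^2}$. Outside the core we use (\ref{coer}) on a set of area $O(q^2J)$. Thus
$$
\int_\Omega\langle X-Y,\nabla\zeta\rangle\,dA_t\geq\int_{S\cap\Omega}|\nabla\zeta|\,dA_t-Cq^2J .
$$
To estimate the boundary term, join each point of $\{0\}\times W$ to the core by a segment in the direction $y_1$. These segments lie in $S$, where $\varphi\geq p$. As $p^{m-1}\leq CJ$, Lemma \ref{l2}(c) and (\ref{poinc}) yield
$$
\int_{\partial\Omega}|\zeta-z|\leq p^{m-1}\!\int_W|\zeta(t,0,y')-z|\,dy'+\frac{CqJ}{t}\leq\int_{S\cap\Omega}|\nabla\zeta|\,dA_t+CJE+\frac{CqJ}t.
$$
The two integrals over $S\cap\Omega$ cancel in (\ref{dif}). Therefore
$$
\Phi Z'=\Phi_\zeta'-z\Phi'-(Z-z)\Phi'\geq-CJ\,\frac{E+q}{t}.
$$
We conclude by dividing by $\Phi$, integrating, and using Lemma \ref{l3}.
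\end{proof}

\section{Non existence of entire graphs in $\m^n\times\r$.}\label{s4}

\begin{teo}\label{t1}
Let $n\geq3$ and $H_0>0$. There is a complete manifold $\m^n$ with a pole, bounded sectional curvature, radial curvatures at most $-1$ and Cheeger constant $n-1$, such that $\m^n\times\r$ contains no entire graph of constant mean curvature $H$ with $|H|\geq H_0$.
\end{teo}
\begin{proof}
Take the manifold of Section \ref{s2} with $\theta_0=\min\{1,nH_0/m\}$ and $q$ small, and suppose that $u$ is such a graph. Changing the sign of $u$ if necessary, and using the Cheeger constant, we have $nH=m\theta$ with $\theta\in[\theta_0,1]$.

Put $\delta=\theta_0/10$. For a cube $Q$ other than the root, consider the boxes $[1,2]\times\Omega_k^\circ$ in its coordinates, with normalized Lebesgue measure. Let $\ell_1(Q)$ be the largest number such that $u\geq\ell_1$ on a part of the first box of measure at least $\delta$. Let $\ell_2(Q)$ be the smallest number such that $u\leq\ell_2$ on a part of the second box of measure at least $\delta$. We study the difference of heights
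$$
D(Q)=\ell_1(Q)-\ell_2(Q).
$$

Set $c_1=\ell_1-5$, $c_2=\ell_2+4$ and $\zeta_k=\psi(u-U_k-c_k)$, with associated functions $z_k,E_k,Z_k$. Call $t\in[1,L]$ {\it good} if $E_1(t)+E_2(t)\leq q^{1/2}$. By Lemma \ref{l3}, the remaining times have measure $o(1)$.

We have $\zeta_1=1$ on a part of the first box of measure at least $\delta$. So there is a good $t\in[1,2]$ at which $\zeta_1=1$ on a fraction at least $\delta/2$ of the core, and then $z_1(t)=1-o(1)$ by (\ref{poinc}). In the same way, $z_2=o(1)$ at some good time in $[1,2]$. By Lemma \ref{l4},
\begin{equation}\label{levels}
z_1(t)=1-o(1),\qquad z_2(t)=o(1)\qquad\text{for every good }t\in[2,L].
\end{equation}
By (\ref{poinc}), at these times $1-\zeta_1$ and $\zeta_2$ have integral $o(J)$ over the sections of their tubes, and integral $o(1)$ over the slices of their cores. Here $J$ stands for $J_1$ or $J_2$, which are both comparable to $q^{2m-1}$ on $[2,L]$.

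\medskip
{\it Claim 1:} $D(Q)\leq C$, with $C$ independent of $Q$.
\medskip

If $D(Q)$ is large enough, there is a constant $c$ with $U_2+c_2\leq c\leq U_1+c_1$ on $[0,L]$. Then $\zeta=\psi(u-c)$ satisfies $\zeta\geq\zeta_1$ and $\zeta\leq\zeta_2$, and also $\langle X,\nabla\zeta\rangle\geq\max\{0,|\nabla\zeta|-1\}$.

Choose good times $t'\in[2,3]$ and $t''=t_b+o(1)$, and put $I=[t',t'']$. Let $P$ be the flux of $X$ through the wall, from $I\times\Omega_2$ into $I\times\Omega_1$. Apply the divergence theorem to $(\zeta-1)X$ on $I\times\Omega_1$ and to $\zeta X$ on $I\times\Omega_2$, and add the results. The terms on the wall add up to $P$. The other boundary terms, and the terms containing $\dv X$, are $o(J)$ by (\ref{levels}) and Lemma \ref{l2}(c). Since $I\times S$ has volume $o(J)$, we obtain
$$
P=\int_{I\times Q_0}\langle X,\nabla\zeta\rangle+o(J)\geq\int_{I\times S}|\nabla\zeta|-o(J).
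$$
At good times $\zeta$ has mean $1-o(1)$ on the face $\{y_1=-\varepsilon\}$ of $S$, and mean $o(1)$ on the face $\{y_1=\varepsilon\}$. As $\varphi\geq p$ on $S$,
$$
P\geq\int_I\kappa-o(J)=(1-o(1))\,J_1(t'').
$$
Now $a_1(t')=\theta_1(t')+o(1)$ by (\ref{flux}). So the divergence theorem for $X$ on $I\times\Omega_1$ gives $a_1(t'')\geq\theta_1(t'')+1-o(1)$. This is impossible for small $q$, because $|X|<1$ implies $a_1\leq1+o(1)$.

\medskip
{\it Claim 2:} $D(Q_i)\geq D(Q)+1$ for some child $Q_i$ of $Q$.
\medskip

Extend $\zeta_k$ beyond $t=L$ by putting $U_k(L+t)=U_k(L)+U_k(t)$. In the coordinates of a child, $\zeta_k$ is then the test function of Section \ref{s3} with constant $c_k+U_k(L)$. We mark the quantities of the $i$-th child with a superscript $i$. By Lemma \ref{l3} there is $\tau\in[t_*,2t_*]$ such that
\begin{equation}\label{av}
\frac1N\sum_i\big(E_1^i(\tau)+E_2^i(\tau)\big)=O(q).
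\end{equation}
Let $\bar z_k$ be the average over $i$ of $z_k^i(\tau)$, and choose a good time $t_0=L-o(1)$ for $Q$.

Consider first $k=2$. Write $J=J_2(L)=NA$, $z^i=z_2^i(\tau)$ and $F^i=F_2^i(\tau)$. Lemma \ref{l2}(d) for the children and Lemma \ref{l2}(a) for $Q$ give
\begin{equation}\label{Fi}
|F^i|\leq(1+o(1))A,\qquad \sum_iF^i=a_2(L)J+o(J).
\end{equation}
Apply the divergence theorem to $\zeta_2X$ on $R=[t_0,L+\tau]\times\Omega_2$. The volume and the lateral area of $R$ are $o(J)$, and so is the integral of $\zeta_2$ over its bottom. On its top, each child has area $O(A\log^m(1/q))$ and the rest has area $o(J)$. By (\ref{poinc}) and (\ref{av}), the flux of $\zeta_2X$ through the top is therefore $\sum z^iF^i+o(J)$. Using (\ref{coer}), the monotonicity of $\varphi$ in $t$, and Lemma \ref{l2}(a), we get
\begin{align*}
\sum_iz^iF^i&\geq\int_R|\partial_t\zeta_2|-o(J)\\
&\geq\int_{\Omega_2}\big(\zeta_2(L+\tau,y)-\zeta_2(t_0,y)\big)\,dA_{t_0}-o(J)=A\sum_iz^i-o(J).
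\end{align*}
On the other hand, (\ref{Fi}) gives $\sum(1-z^i)F^i\geq-A\sum(1-z^i)-o(J)$. Adding both inequalities,
$$
\bar z_2\leq\frac{1+a_2(L)}2+o(1).
$$
The sign of $\dv X$ played no role, since $R$ has volume $o(J)$. So the same argument applies on $\Omega_1$ to the function $1-\zeta_1$ and the field $-X$, and gives
$$
\bar z_1\geq\frac{1+a_1(L)}2-o(1).
$$

By (\ref{margin}), $\bar z_1-\bar z_2\geq\theta/5-o(1)$. Hence, by (\ref{av}), some child has $Z_1^i(\tau)-Z_2^i(\tau)\geq\theta/5-o(1)$. Lemmas \ref{l3} and \ref{l4} show that, for this child,
$$
\int_1^2(z_1^i-z_2^i)\,dt\geq\frac\theta5-o(1)>\delta .
$$
So $\zeta_1>0$ on a part of its first box of measure greater than $\delta$, and $\zeta_2<1$ on a part of its second box of measure greater than $\delta$. It follows that
$$
\ell_1(Q_i)\geq c_1+U_1(L)-4,\qquad \ell_2(Q_i)\leq c_2+U_2(L)+5.
$$
Thus $D(Q_i)\geq D(Q)+U_1(L)-U_2(L)-18$, and Claim 2 follows from (\ref{gain}).

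\medskip
All the errors above are uniform in $u$, $\theta$ and $Q$. Hence we can fix $q$ so that both claims hold for every solution and every cube other than the root. Iterating Claim 2 then contradicts Claim 1.
\end{proof}

The argument takes place over the root cube, so several copies of the construction can be placed in one manifold.

\begin{teo}\label{t2}
For every $n\geq3$ there is a complete manifold $\m^n$ with a pole, radial curvatures at most $-1$ and Cheeger constant $n-1$, such that every entire graph of constant mean curvature in $\m^n\times\r$ is minimal.
\end{teo}
\begin{proof}
For each integer $l\geq1$ choose $L_l$ and $q_l$ as above for $\theta_0=1/l$. We may assume that $L_l\to\infty$, and that the $q_l$ are so small that the roots can be taken pairwise disjoint. Add all the corresponding sums in (\ref{metric}). The total sum is locally finite, because the $l$-th family vanishes for $r\leq2L_l$. The first paragraph of the proof of Lemma \ref{l1} still applies, and the $l$-th family excludes all $H$ with $n|H|\geq(n-1)/l$.
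\end{proof}

\begin{no}
On these manifolds the method of \cite{GL} gives an entire subsolution of (\ref{cmc}) for each $H\leq(n-1)/n$. So an existence proof cannot rest on radial comparison alone. They are not Hadamard manifolds. Indeed, a piece $[1,2]\times\Omega_k$ has volume and boundary area both comparable to $q^{2m-1}$, and for small $q$ this violates the isoperimetric inequality of Euclidean type which holds in non positive curvature.
\end{no}

\section{Existence of entire graphs in $\m^n\times\r$.}\label{s5}

In this section $\m^n$, $n\geq2$, is a Hadamard manifold with sectional curvature between $-c^2$ and $-1$. Fix $o\in\m$, and write $|y|=d(o,y)$ and
$$
\|g\|=\sup_{x\in\m}\|g\|_{L^{2n}(B(x,1))}.
$$
Consider an operator ${\cal L}w=\dv({\cal A}\nabla w)$, where ${\cal A}$ is a $C^1$ field of symmetric endomorphisms with $\Lambda^{-1}\leq{\cal A}\leq\Lambda$ and $|\nabla{\cal A}|\leq\Lambda$. The positive constants $C,\eta,s_0$ will depend only on $n,c,\Lambda$.

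In harmonic coordinates \cite{JK}, the Harnack inequality and the interior $W^{2,p}$ estimates \cite{GT} hold with uniform constants. By McKean's inequality \cite{Mc}, $-{\cal L}$ is coercive on $L^2$. It has a symmetric minimal Green function $G$, with ${\cal L}G(\cdot,y)=-\delta_y$, which satisfies the Euclidean bounds near its pole. We use two results of Ancona \cite{An}. See also \cite{AS} for the Laplacian, and \cite{KL} for the dependence of the constants.
\begin{enumerate}
\item[(A1)] $G(x,y)\leq Ce^{-\eta d(x,y)}$ if $d(x,y)\geq1$.
\item[(A2)] Let $\gamma$ be a complete unit speed geodesic, $\gamma(\tau(x))$ its nearest point to $x$, and $D_t=\{\tau<t\}$. If $v_1,v_2$ are positive solutions of ${\cal L}v=0$ in $D_t$ which tend to zero at infinity, then $\sup(v_1/v_2)\leq C\inf(v_1/v_2)$ on $D_{t-s_0}$.
\end{enumerate}
As usual, applying (A2) repeatedly to $v_1-\inf(v_1/v_2)\,v_2$ and to $\sup(v_1/v_2)\,v_2-v_1$ gives
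\begin{equation}\label{holder}
\osc_{D_{t-s}}\ \log(v_1/v_2)\leq Ce^{-\eta s},\qquad s\geq s_0.
\end{equation}

\begin{lem}\label{l5}
For each $\rho>0$ there are $C',\rho'>0$, depending only on $n,c,\Lambda,\rho$, such that
$$
\int_\m G(x,z)\,e^{-\rho d(z,y)}|g(z)|\,dz\leq C'\|g\|\,e^{-\rho'd(x,y)}.
$$
\end{lem}
\begin{proof}
By H\"older's inequality near $x$ and the Harnack inequality away from $x$, it suffices to take $g=1$. Testing the equation of $G(x,\cdot)$ with $\min\{G,s\}$ and using McKean's inequality, we find that $\{G(x,\cdot)>s\}$ has volume at most $C/s$. Balls of radius $R$ have volume at most $Ce^{CR}$. Integrating in $s$, it follows that $\int_{B(x,R)}G(x,z)\,dz\leq C(1+R)$. Hence $\int G(x,z)e^{-a\,d(x,z)}dz$ is bounded for each $a>0$.

This proves the lemma if $R=d(x,y)\leq2$. Otherwise, fix a small $a\in(0,1/2)$. By (A1), the ball $B(y,aR)$ contributes at most $Ce^{-\eta R/2+CaR}$, which decays exponentially in $R$. Outside this ball $d(z,y)\geq aR$ and $d(z,y)\geq\frac a2\,d(z,x)$. So $e^{-\rho d(z,y)}\leq e^{-\rho aR/2}e^{-\rho a\,d(z,x)/4}$ there, and the previous bound applies.
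\end{proof}

The Green potential of a bounded function diverges in general. Following the idea of Mittag-Leffler, we subtract from $G(\cdot,y)$ a suitable entire solution.

\begin{teo}\label{t3}
There is a linear map $g\mapsto w$, defined for all $g$ with $\|g\|<\infty$, such that ${\cal L}w=g$ and $\sup|\nabla w|+\|\nabla^2w\|\leq C\|g\|$.
\end{teo}
\begin{proof}
For $y\neq o$ let $\gamma$ be the geodesic with $\gamma(0)=o$ and $\gamma(|y|)=y$, and let $\tau$ and $D_t$ be as in (A2). The curvature bound gives $|\nabla\tau|\leq1/\cosh d(\cdot,\gamma)$. So $\chi=\psi(\tau-|y|)$ satisfies $|\nabla\chi|\leq Ce^{-d(\cdot,y)}$. The function
$$
h_y(x)=\chi(x)-\int_\m\langle\nabla_zG(x,z),{\cal A}\nabla\chi(z)\rangle\,dz
$$
solves ${\cal L}h_y=0$. Since $|\nabla_zG|\leq CG$ away from the pole, Lemma \ref{l5} gives $|h_y-\chi|\leq Ce^{-\eta d(\cdot,y)}$. Consequently $h_y>0$ by the maximum principle, $h_y$ tends to zero at infinity in $D_{|y|}$, and
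\begin{equation}\label{osch}
\osc_{B(x,3)}h_y\leq Ce^{-\eta d(x,y)}.
\end{equation}
Also $h_y\geq1/2$ at a point of $\gamma$ at bounded distance from $y$. By the Harnack inequality, $h_y\geq1/C$ at $\gamma(|y|-s_0-1)$.

Put $\omega_y=G(o,y)/h_y(o)$ if $|y|\geq s_0+1$, and $\omega_y=0$ otherwise. Comparing the values of $G(\cdot,y)/h_y$ at $o$ and at $\gamma(|y|-s_0-1)$ by means of (A2), we get $\omega_y\leq C$. Define
$$
\Gamma(x,y)=G(x,y)-\omega_yh_y(x).
$$

{\it Claim:} If $d(x,x')<3$, then $\int_\m|\Gamma(x',y)-\Gamma(x,y)|\,|g(y)|\,dy\leq C\|g\|$.
\medskip

Given $y$, let $s=|y|-\max\{\tau(x),0\}$, and let $d_y$ be the distance from $y$ to the segment $[o,x]$. If $\tau(x)>0$, the triangle with vertices $o,\gamma(\tau(x)),x$ has a right angle at the second vertex, so $\gamma([0,\tau(x)])$ lies at bounded distance from $[o,x]$. In all cases we obtain $d_y\leq\max\{s,0\}+C$.

If $s\geq s_0+4$, then $o$, $x$ and $x'$ lie in $D_{|y|-(s-3)}$. By (\ref{holder}),
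$$
|\Gamma(x,y)|+|\Gamma(x',y)|\leq Ce^{-\eta s}\big(G(x,y)+G(x',y)\big).
$$
If $s<s_0+4$, then $d_y\leq C$ and we use (\ref{osch}). Altogether,
$$
|\Gamma(x',y)-\Gamma(x,y)|\leq C\big(G(x,y)+G(x',y)\big)e^{-\eta d_y}+Ce^{-\eta d(x,y)}\,{\bf 1}_{\{d_y\leq C\}}.
$$
Let $z_i$ be the point of $[o,x]$ at distance $i$ from $x$, for the integers $0\leq i\leq|x|$. We have $e^{-\eta d_y}\leq C\sum_ie^{-\eta d(y,z_i)}$, and $\{d_y\leq C\}$ is covered by balls of bounded radius centered at the $z_i$. By Lemma \ref{l5}, the integral in the Claim is at most $C\|g\|\sum_ie^{-\eta'i}$ for some $\eta'>0$. This proves the Claim.

\medskip
Now put $w(x)=-\int_\m\big(\Gamma(x,y)-\Gamma(o,y)\big)g(y)\,dy$. By the Claim, the integrals over $\{|y|\leq R\}$ are locally uniformly bounded and converge to $w$ as $R\to\infty$. They solve the equation in $B(o,R)$, so ${\cal L}w=g$. The Claim also gives $\osc_{B(x,3)}w\leq C\|g\|$ for every $x$, and the interior estimates finish the proof.
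\end{proof}

\begin{teo}\label{t4}
Let $u_0\in C^2(\m)$ satisfy $|\nabla u_0|+|\nabla^2u_0|\leq\Lambda_0$. There are $\varepsilon_0,C>0$, depending only on $n,c,\Lambda_0$, with the following property. If $\varepsilon_1:=\sup|{\cal M}[u_0]-nH|\leq\varepsilon_0$, then there is an entire graph $u$ of constant mean curvature $H$ with $|\nabla(u-u_0)|\leq C\varepsilon_1$.
\end{teo}
\begin{proof}
Let $T(v)=v/\sqrt{1+|v|^2}$, so that ${\cal M}[u]={\rm tr}\big(DT(\nabla u)\nabla^2u\big)$. The linearization of ${\cal M}$ at $u_0$ is the operator ${\cal L}$ with ${\cal A}=DT(\nabla u_0)$, which satisfies our hypotheses. Write ${\cal M}[u_0+w]={\cal M}[u_0]+{\cal L}w+{\cal N}(w)$ and $\|w\|_*=\sup|\nabla w|+\|\nabla^2w\|$. The derivatives of $T$ are bounded and ${\cal M}$ is linear in the Hessian, so Taylor's formula gives
$$
\|{\cal N}(w)-{\cal N}(\widetilde w)\|\leq C\big(\|w\|_*+\|\widetilde w\|_*\big)\|w-\widetilde w\|_* .
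$$
Let ${\cal R}$ be the linear map of Theorem \ref{t3}. If $\varepsilon_0$ is small, then
$$
g\longmapsto nH-{\cal M}[u_0]-{\cal N}({\cal R}g)
$$
is a contraction of a ball $\{\|g\|\leq C\varepsilon_1\}$. For its fixed point $g$, the function $u=u_0+{\cal R}g$ is a $W^{2,2n}_{loc}$ solution of (\ref{cmc}). It is smooth by elliptic regularity.
\end{proof}

\begin{cor}\label{c1}
Let $\m^n$, $n\geq2$, be a Hadamard manifold with sectional curvature between $-c^2$ and $-1$. Then $\m^n\times\r$ contains an entire graph of constant mean curvature $H$, with bounded gradient, in each of the following cases:
\begin{enumerate}
\item $|H|\leq H_*$, for a constant $H_*>0$ which depends only on $n$ and $c$;
\item $|H|\leq H_1<(n-1)/n$ and $c\leq c_*$, for a constant $c_*>1$ which depends only on $n$ and $H_1$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first case take $u_0=0$ in Theorem \ref{t4}. In the second we may assume $H\geq0$ and $c\leq2$, and we take as $u_0$ the barrier of \cite{GL}. It is the function of $r=d(o,\cdot)$ given by
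$$
\frac{u_0'}{\sqrt{1+(u_0')^2}}=a(r),\qquad a(r)=\frac{nH}{\sinh^{n-1}r}\int_0^r\sinh^{n-1}s\,ds .
$$
Since $0\leq a\leq\frac{nH_1}{n-1}\min\{1,r\}$, the Hessian comparison theorem bounds $|\nabla u_0|+|\nabla^2u_0|$ in terms of $n$ and $H_1$. Moreover,
$$
0\leq{\cal M}[u_0]-nH=a\,\big(\Delta r-(n-1)\coth r\big)\leq(n-1)(c\coth cr-\coth r),
$$
and $c\coth cr-\coth r\leq c-1$. So Theorem \ref{t4}, with the constants corresponding to $c=2$, applies when $c-1$ is small.
\end{proof}

\begin{no}
The constant $\varepsilon_0$ of Theorem \ref{t4} depends on the slope of $u_0$. For this reason the method reaches neither $H=(n-1)/n$ nor, when $c$ is large, the values of $H$ far from $0$. Theorem \ref{t1} shows that a proof of existence in those cases, for $n\geq3$, has to use the curvature of the non radial planes beyond its boundedness.
\end{no}

\end{document}
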